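# Differential Transcendence of Heat Kernels and the Uniqueness of the Mehler Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in every dimension, the heat kernel of a Schrödinger operator with a polynomial potential bounded below satisfies an algebraic differential equation in time only when the potential has degree at most two. Among confining rational potentials on the line, the only ones with this property are the harmonic oscillator and its extensions by Wronskians of Hermite polynomials. On a closed Riemannian manifold, the same property forces the fundamental group to be virtually nilpotent.

*2020 Mathematics Subject Classification:* 35K08; 12H05; 81Q20; 58J35

## 1 Introduction and main results

Let $p(t,x,y)$ denote the heat kernel of the operator $\mathcal L=-\Delta+V$. For $V(x)=x^2$ on the line, the Mehler formula gives
$$
p_0(t,x,y)=\frac{1}{\sqrt{2\pi\sinh 2t}}\exp\left(-\frac{(x^2+y^2)\cosh 2t-2xy}{2\sinh 2t}\right).
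$$
Products of Mehler and Gaussian kernels cover all quadratic potentials on $\mathbb R^n$ that are bounded below.

For a strictly increasing sequence $\mathbf k=(k_1,\dots,k_l)$ of positive integers, let $H_{\mathbf k}:=\operatorname{Wr}[H_{k_1},\dots,H_{k_l}]$ be the Wronskian of the corresponding Hermite polynomials, and put
$$
U_{\mathbf k}(x):=x^2-2\partial_x^2\ln H_{\mathbf k}(x),\qquad U_\varnothing(x):=x^2 .
$$
By Adler's theorem [2], $U_{\mathbf k}$ is regular on $\mathbb R$ exactly when $\mathbf k$ is a *Krein–Adler sequence*, meaning that $l$ is even and $k_{2i}=k_{2i-1}+1$ for all $i$. Pupasov-Maksimov [20] showed that the heat kernel of such a potential is
$$
p_0(t,x,y)\,\frac{e^{2lt}}{H_{\mathbf k}(x)H_{\mathbf k}(y)}\sum_{j=0}^{k_l+1}e^{-2jt}Q^{\mathbf k}_j(x,y), \tag{1.1}
$$
with polynomials $Q_j^{\mathbf k}$. Kuznetsov and Yuan extended the underlying identity to all sequences $\mathbf k$ in [11] and computed the polynomials in [12].

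We ask which other heat kernels can be given by a formula, and we take "formula" in a very wide sense. A holomorphic function $f(t)$ is *differentially algebraic* if $\Phi(t,f,f',\dots,f^{(r)})=0$ for some nonzero complex polynomial $\Phi$. Otherwise it is *differentially transcendental*.

Elementary, hypergeometric, elliptic and Jacobi theta functions are differentially algebraic, and so are the Painlevé transcendents. The class is closed under arithmetic operations, composition, inversion, differentiation and indefinite integration [18, 22]. We apply the definition to $p(\cdot,x,y)$ for each pair $(x,y)$ separately, so a formula may depend on $x$ and $y$ in any way.

Our main result shows that no such formula exists for any anharmonic oscillator.

**Theorem 1.1.** *Let $n\geqslant1$ and $V=P+W$, where $P$ is a real polynomial on $\mathbb R^n$, bounded below and of degree greater than two, and $W$ is a bounded real-analytic function. Then $p(\cdot,x,y)$ is differentially transcendental for almost every $(x,y)$.*

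Thus a polynomial potential that is bounded below has a differentially algebraic heat kernel if and only if its degree is at most two. No ellipticity is required of the leading part of $P$, so potentials such as $x_1^2x_2^2$ are included.

On the line, formula (1.1) accounts for all the exceptions among confining rational potentials.

**Theorem 1.2.** *Let $V$ be a real rational function without real poles, such that $V(x)\to+\infty$ as $|x|\to\infty$. If*
$$
V(x)=\alpha^2U_{\mathbf k}(\alpha x+\beta)+c
$$
*for some $\alpha>0$, $\beta,c\in\mathbb R$ and a Krein–Adler sequence $\mathbf k$ (possibly empty), then $p$ is elementary. In every other case $p(\cdot,x,y)$ is differentially transcendental for almost every $(x,y)$.*

The method also gives topological obstructions, valid for all metrics and potentials.

**Theorem 1.3.** *Let $\mathcal M$ be a closed connected smooth Riemannian manifold and let $V$ be a smooth real function on $\mathcal M$. For almost every $(x,y)$, differential algebraicity of $p(\cdot,x,y)$ implies the following:*

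*(i) the squared lengths of the geodesics from $y$ to $x$ span a finite-dimensional space over $\mathbb Q$;*

*(ii) the number of these geodesics of length at most $T$ grows at most polynomially in $T$.*

*If $p(\cdot,x,y)$ is differentially algebraic for a set of pairs of positive measure, then $\pi_1(\mathcal M)$ has a nilpotent subgroup of finite index. If, in addition, $\mathcal M$ is simply connected, then $\sum_j\dim\pi_j(\mathcal M)\otimes\mathbb Q<\infty$.*

For example, every metric on a closed orientable surface of genus at least two, or on a K3 surface, has a differentially transcendental heat kernel. In contrast, the heat kernel of a rectangular flat torus is a product of Jacobi theta functions.

The closest earlier results concern much narrower notions of solvability. Gómez-Ullate, Grandati and Milson [6] classified the rational extensions of the oscillator that are solvable by polynomials, and [12] contains the analogue for diffusions. Differential Galois theory was applied to propagators of quadratic Hamiltonians in [1] and to the semiclassical approximation of propagators in [15]. We know of no earlier proof of Theorem 1.1, even for $V(x)=x^4$.

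**Remark 1.4.** The theorems say nothing about a prescribed pair $(x,y)$. They also leave open the classification of rational potentials of quadratic growth in dimension $n\geqslant2$.

The proofs are given in Section 2. They rest on Ostrowski's work [18] on Dirichlet series that satisfy algebraic differential equations. Applied to the eigenfunction expansion, his theorem on exponents leads to arithmetic questions about eigenvalues. We apply it instead to a scaling limit of $p$ near the imaginary time axis, in which the exponents are the energies of classical trajectories. These energies vary with $x$ and $y$, which makes their independence easy to prove.

Several ideas come from other settings. Yajima [23] used returning trajectories to show that superquadratic propagators are not smooth. Straight-line orbits are a standard tool in nonintegrability proofs [24], and counting geodesics is the usual route to topological obstructions [19]. The reduction to trivial monodromy in Theorem 1.2 follows the pattern of [5, 6].

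## 2 Proofs

Adding a constant to $V$ multiplies $p$ by an exponential in $t$. We may therefore assume that $P,W\geqslant0$ in Theorem 1.1 and that $V\geqslant 0$ in Theorem 1.3. The kernel $p$ is holomorphic for $\operatorname{Re}t>0$.

Let $\mathcal A_r$ be the class of holomorphic functions $f$ for which the monomials of degree at most $r$ in $f,f',\dots,f^{(r)}$ are linearly dependent over $\mathbb C$. A differentially algebraic function and its derivatives generate a field of finite transcendence degree, so the function belongs to some $\mathcal A_r$.

Membership in $\mathcal A_r$ means that the Wronskian of these monomials vanishes identically. Hence $\mathcal A_r$ is closed under locally uniform limits and under substitutions $f(t)\mapsto af(bt+c)$ with $ab\ne0$.

**Lemma 2.1.** *Let $V$ be real-analytic and bounded below on $\mathbb R^n$. If $p(\cdot,x,y)$ is differentially algebraic for a set of pairs of positive measure, then there is an $r$ such that $p(\cdot,x,y)\in\mathcal A_r$ for all $(x,y)$.*

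*Proof.* The kernel is harmonic in $(\operatorname{Re}t,\operatorname{Im}t)$ and solves the heat equation in $x$ and in $y$. The sum of these three equations is elliptic with analytic coefficients, so $p$ is jointly real-analytic. For some $r$, the Wronskian defining $\mathcal A_r$ vanishes for all $t$ on a set of pairs of positive measure. It therefore vanishes identically. ∎

The next lemma is essentially due to Ostrowski [18]; see also [7]. We include a proof because we need the uniform bound in part (i).

**Lemma 2.2.** *Let $F\supset\mathbb C$ be a field and let $\hat f=\sum_{k\geqslant 0}c_ke^{-\mu_k\tau}$ be a formal series with $c_k\in F\setminus\{0\}$. Assume that the real numbers $\mu_0<\mu_1<\cdots$ are finite in number or tend to infinity. If $\Phi(\hat f,\hat f',\dots,\hat f^{(r)})=0$ for some nonzero $\Phi\in F[Y_0,\dots,Y_r]$, then:*

*(i) the $\mu_k$ span a space of dimension at most $r$ over $\mathbb Q$;*

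*(ii) the number of $\mu_k\leqslant\Lambda$ grows at most polynomially in $\Lambda$;*

*(iii) all $c_k$ lie in a subfield of $F$ that is finitely generated over $\mathbb C$.*

*Proof.* Series of this kind, together with $0$, form a differential field with constants $F$. Choose $\Phi$ of minimal total degree $D$, and let $\Phi_j$ be the value of $\partial\Phi/\partial Y_j$ at $\hat f$. By minimality, the $\Phi_j$ are not all zero.

For a $\mathbb Q$-linear map $\ell\colon\mathbb R\to\mathbb Q$, the rule $\partial_\ell(ce^{-\mu\tau})=\ell(\mu)ce^{-\mu\tau}$ defines a derivation commuting with $\partial_\tau$. Hence $g=\partial_\ell\hat f$ satisfies $\sum_j\Phi_jg^{(j)}=0$. This equation has at most $r$ solutions that are linearly independent over $F$. If $r+1$ exponents were independent over $\mathbb Q$, the dual functionals $\ell$ would give $r+1$ such solutions. This proves (i).

For (ii) and (iii) we may assume that the series is infinite. Let $\nu$ be the least exponent occurring in $\Phi_0,\dots,\Phi_r$, and let $b_j$ be the coefficient of $e^{-\nu\tau}$ in $\Phi_j$. Then $I(\mu):=\sum_jb_j(-\mu)^j$ is a nonzero polynomial.

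Put $\hat f_k=\sum_{i<k}c_ie^{-\mu_i\tau}$ and expand $\Phi(\hat f_k,\dots,\hat f_k^{(r)})$ about $\hat f$ by Taylor's formula. The nonlinear terms have exponents at least $2\mu_k-D|\mu_0|$. Thus, for all $k$ beyond some $k_0$, the coefficient of $e^{-(\nu+\mu_k)\tau}$ in $\Phi(\hat f_k,\dots,\hat f_k^{(r)})$ equals $-I(\mu_k)c_k\neq0$. This expresses $c_k$ through the earlier coefficients and finitely many fixed elements of $F$, which proves (iii).

It also shows that $\nu+\mu_k$ is a sum of at most $D$ numbers from $\{\mu_0,\dots,\mu_{k-1}\}$. Increase $k_0$ so that $m:=\mu_{k_0}>|\nu|+D|\mu_0|$. Let $\mu_{i_1},\dots,\mu_{i_j}$ be the summands that exceed $m$, and let $s$ be the sum of the others. Then
$$
\mu_k-m=(\mu_{i_1}-m)+\dots+(\mu_{i_j}-m)+\rho,\qquad \rho:=(j-1)m+s-\nu .
$$
The number $\rho$ belongs to a finite set independent of $k$. It is positive: it equals $\mu_k-m$ if $j=0$, it equals $\mu_k-\mu_{i_1}$ if $j=1$, and for $j\geqslant2$ positivity follows from the choice of $m$. By induction, all $\mu_k-m$ with $k>k_0$ lie in the additive semigroup generated by finitely many positive numbers. This gives (ii). ∎

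We write $f\sim\hat f$ if $\hat f$ is an asymptotic expansion of $f$ as $\tau\to+\infty$ that can be differentiated any number of times. If $f\in\mathcal A_r$ and $f\sim\hat f$, then $\hat f$ satisfies the same equation as $f$, so Lemma 2.2 applies.

We now introduce the scaling limit. Two settings are treated together.

**(a)** In Theorem 1.1, let $d:=\deg P$, which is even and at least $4$. Put
$$
h:=\epsilon^{(d+2)/2},\qquad P_\epsilon(x):=\epsilon^dP(x/\epsilon),\qquad w_h(x):=\epsilon^dW(x/\epsilon).
$$
Then $P_\epsilon$ is a polynomial in $(\epsilon,x)$, and $P_0\geqslant0$ is the homogeneous part of $P$ of degree $d$.

**(b)** In Theorem 1.3, put $n:=\dim\mathcal M$, $P_\epsilon:=0$ and $w_h:=h^2V$.

In both settings $\|w_h\|_\infty=o(h)$. Let $\mathcal H_h:=-h^2\Delta+P_\epsilon$, and let $f_h(\tau,x,y)$ be $(2\pi h)^{n/2}$ times the kernel of $\exp(-(\tau+i/h)(\mathcal H_h+w_h))$. Up to a constant factor, $f_h$ equals
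$$
p\big(\epsilon^d(\tau+i/h),\,x/\epsilon,\,y/\epsilon\big)\ \text{ in (a)},\qquad p(h^2\tau+ih,\,x,\,y)\ \text{ in (b)}. \tag{2.1}
$$

A *trajectory* from $y$ to $x$ is a solution $\gamma$ of Hamilton's equations for $|\xi|^2+P_0$ that starts at $y$ at time $0$ and reaches $x$ at time $1$. We denote its energy by $E_\gamma$ and its final momentum by $\xi_\gamma$. Distinct trajectories ending at $x$ have distinct $\xi_\gamma$.

A trajectory is *nondegenerate* if the derivative of its endpoint with respect to its initial momentum is invertible. A pair $(x,y)$ is *regular* if all trajectories from $y$ to $x$ are nondegenerate. By Sard's theorem almost every pair is regular. Since $P_0\geqslant 0$, a regular pair has only finitely many trajectories below any given energy.

We use the semiclassical Van Vleck formula with an energy cutoff [3, 4, 14]; see [25] for the underlying calculus. It states that for a regular pair there are numbers $a_\gamma>0$ and real phases $\theta_\gamma(h)$ such that, for $g\in C_c^\infty(\mathbb R)$ and $h\to0$,
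$$
(2\pi h)^{n/2}\big[g(\mathcal H_h)e^{-i\mathcal H_h/h}\big](x+hX,y)=\sum_\gamma g(E_\gamma)\,a_\gamma\, e^{i\theta_\gamma(h)+i\xi_\gamma\cdot X}+o(1). \tag{2.2}
$$
The error is uniform for bounded $X$ and for $g$ in a bounded subset of $C_c^\infty$. Up to a constant, $\theta_\gamma(h)$ is $h^{-1}$ times the action of the continuation of $\gamma$ to the potential $P_\epsilon$. In setting (b) we only use $X=0$.

Formula (2.2) is usually stated for potentials with bounded derivatives, and it is uniform over bounded families of such potentials. Setting (a) reduces to that case as follows. Write
$$
g(E)e^{-iE/h}=\int\phi_h(s)\cos\big(s\sqrt{E+1}/h\big)\,ds .
$$
By nonstationary phase, $\phi_h$ and its derivatives are $O(h^\infty|s|^{-\infty})$ outside a fixed interval. The propagator $\cos(s\sqrt{\mathcal H_h+1}/h)$ has unit speed of propagation. Cutting off $P_\epsilon$ outside a large ball therefore changes the left-hand side of (2.2) by $O(h^\infty)$, and it does not change the trajectories that contribute.

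The cutoff $g$ cannot simply be removed from (2.2), because we have no pointwise control of high energies. We control them in the mean, which is enough along a subsequence.

**Proposition 2.3.** *Let $\Sigma:=\{\operatorname{Re}\tau>2,\ |\operatorname{Im}\tau|<1\}$. For almost every $(x,y)$ there are a sequence $h\to0$ and points $x_h$, with $x_h=x$ in setting (b), such that $f_h(\cdot,x_h,y)$ converges locally uniformly on $\Sigma$ to a function*
$$
f\sim\sum_kc_ke^{-\mu_k\tau}.
$$
*Here all $c_k\ne0$, and the $\mu_k$ are the distinct energies of the trajectories from $y$ to $x$.*

*Proof.* For $N\geqslant1$ choose $\chi_N\in C_c^\infty(\mathbb R)$ with $0\leqslant\chi_N\leqslant1$ and $\chi_N=1$ on $[0,N]$. Let $f_{h,N}$ and $f_{h,\infty}$ be $(2\pi h)^{n/2}$ times the kernels of $\chi_N(\mathcal H_h)e^{-(\tau+i/h)\mathcal H_h}$ and $e^{-(\tau+i/h)\mathcal H_h}$, respectively. Write $\sigma=\operatorname{Re}\tau$, and let $B$ be a bounded set.

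Since the potentials are nonnegative, the kernels of $e^{-\mathcal H_h}$ and $e^{-\mathcal H_h-w_h}$ are at most $Ch^{-n}$. For $E\geqslant0$ we have
$$
(1-\chi_N(E))^2e^{-2\sigma E}\leqslant e^{-(2\sigma-1)N}e^{-E}.
$$
Hence, for $\tau\in\Sigma$,
$$
\iint_{B\times B}|f_{h,\infty}-f_{h,N}|^2\,dx\,dy\leqslant Ce^{-(2\sigma-1)N}. \tag{2.3}
$$

Next, put $z=\tau+i/h$ and use Duhamel's formula
$$
e^{-z(\mathcal H_h+w_h)}-e^{-z\mathcal H_h}=-z\int_0^1e^{-sz(\mathcal H_h+w_h)}\,w_h\,e^{-(1-s)z\mathcal H_h}\,ds .
$$
Both exponentials under the integral are contractions. For each $s$, one of them has Hilbert–Schmidt norm $O(h^{-n/2})$ after localization to $B$. With $\omega_h:=h+\|w_h\|_\infty/h$, which tends to zero, we obtain
$$
\iint_{B\times B}|f_h-f_{h,\infty}|^2\,dx\,dy\leqslant C|\tau|^2\omega_h^2. \tag{2.4}
$$

Define, with integrals taken with respect to area on $\Sigma$,
$$
G_h(x,y):=\sum_{N\geqslant1}\int_\Sigma|f_{h,\infty}-f_{h,N}|^2e^{N\sigma}+\omega_h^{-2}\int_\Sigma|f_h-f_{h,\infty}|^2e^{-\sigma}.
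$$
By (2.3) and (2.4), $\iint_{B\times B}G_h$ is bounded uniformly in $h$.

Consider setting (a). By Fatou's lemma, for almost every regular pair there is a sequence $h\to0$ along which $\int_{|X|<1}G_h(x+hX,y)\,dX$ is bounded. Pass to a subsequence along which every $e^{i\theta_\gamma(h)}$ has a limit $\zeta_\gamma$. For each energy $\mu$, put
$$
c(\mu,X):=\sum_{\gamma:\,E_\gamma=\mu}a_\gamma\zeta_\gamma e^{i\xi_\gamma\cdot X}.
$$
The $\xi_\gamma$ are distinct, so this function of $X$ vanishes only on a null set. Using Fatou's lemma again, choose $X$ and a further subsequence such that all $c(\mu,X)$ are nonzero and $G_h(x_h,y)$ is bounded, where $x_h=x+hX$.

In setting (b), the local branches of the energy satisfy $\nabla_xE_\gamma=\xi_\gamma$. Two distinct branches therefore agree only on a null set, so distinct trajectories have distinct energies for almost every pair. We take $X=0$ and choose the sequence in the same way. Each $c(\mu,0)$ then consists of one nonzero term.

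In either setting, (2.2) shows that $f_{h,N}(\cdot,x_h,y)$ converges locally uniformly to
$$
f^{[N]}(\tau):=\sum_\mu\chi_N(\mu)\,c(\mu,X)\,e^{-\mu\tau}.
$$
The bound on $G_h$ implies that $f_h-f_{h,\infty}\to0$ and that $f_{h,\infty}-f_{h,N}$ is locally bounded on $\Sigma$. By Montel's theorem, a subsequence of $f_h(\cdot,x_h,y)$ has a limit $f$, and
$$
\int_\Sigma\big|f-f^{[N]}\big|^2e^{N\sigma}<\infty\qquad\text{for all }N.
$$
Cauchy's estimates show that $f-f^{[N]}$ and all its derivatives are $O(e^{-N\tau/2})$ as $\tau\to+\infty$. This is the required expansion. ∎

**Lemma 2.4.** *In setting (a), for every $r$ there is a set of pairs $(x,y)$ of positive measure that are joined by $r+1$ trajectories whose energies are linearly independent over $\mathbb Q$.*

*Proof.* Let $e$ maximize $P_0$ on the unit sphere, and put $b:=P_0(e)>0$. Then $\nabla P_0(e)$ is parallel to $e$, so the line $\mathbb Re$ is invariant under the motion.

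The trajectory that leaves the origin with momentum $\eta e$, $\eta>0$, has energy $\eta^2$. By homogeneity it ends at $q(\eta)e$, where
$$
q(\eta)=\eta^{2/d}S(u),\qquad u=\eta^{1-2/d}.
$$
Here $S$ is the periodic solution with $S(0)=0$ and $S'(0)=2$, and it satisfies $S'^2/4+bS^d=1$.

Let $\eta_k\to\infty$ be the zeros of $q$ at which $q'>0$, and let $m_k$ be the value of $q$ at the first critical point after $\eta_k$. At a critical point, $2S(u)+(d-2)uS'(u)=0$. Along these points $S'\to0$ and $S^d\to1/b$, so $m_k\to\infty$.

The branch $\eta_k(s)$ of the inverse of $q$ with $\eta_k(0)=\eta_k$ is analytic on $[0,m_k)$, and its derivative tends to infinity as $s\to m_k$. Choose $r+1$ indices with distinct $m_k$. The corresponding functions $\eta_k(s)^2$ are linearly independent. Indeed, in a linear relation the term with the smallest $m_k$ would have a singularity there that no other term has.

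Let $J(\eta)$ be the Jacobian of the endpoint with respect to the initial momentum in $\mathbb R^n$, evaluated at $y=0$ and momentum $\eta e$. This function is analytic on $\mathbb R$, and $J(0)=2^n$. Hence there is a small $s>0$ for which all $r+1$ chosen trajectories from $0$ to $se$ are nondegenerate.

These trajectories continue analytically to all $(x,y)$ in a connected neighbourhood of $(se,0)$. Their energies are linearly independent analytic functions there, because their restrictions to the line are independent. Each nontrivial rational relation among their values holds only on a null set, and there are countably many such relations. ∎

*Proof of Theorem 1.1.* Suppose that the conclusion fails. By Lemma 2.1 and (2.1), there is an $r$ such that $f_h(\cdot,x,y)\in\mathcal A_r$ for all $h$, $x$ and $y$. Choose a pair to which both Proposition 2.3 and Lemma 2.4 apply. The limit $f$ belongs to $\mathcal A_r$, while its exponents span a space of dimension greater than $r$ over $\mathbb Q$. This contradicts Lemma 2.2(i). ∎

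For quadratic growth the scaling limit gives no obstruction, and we use the coefficients of the eigenfunction expansion instead. In the next three lemmas, $V(x)=x^2+c+O(1/x)$ is a real rational function without real poles, and we study the equation
$$
\psi''=(V-\lambda)\psi . \tag{2.5}
$$

Let $a$ be a pole of $V$ of order $m$ with $\operatorname{Im}a>0$. Choose $x_0\in\mathbb R$ so that the segment $[x_0,a)$ contains no pole. We identify a solution with its Cauchy data at $x_0$ and continue it along this segment. Define $M(\lambda)\in \mathrm{SL}_2(\mathbb C)$ as follows.

- If $m\leqslant2$, then $M(\lambda)$ is the monodromy around $a$.
- If $m\geqslant3$, fix two consecutive rays ending at $a$, on the universal cover of a punctured disc, along which the leading term of $\int\sqrt V\,dx$ is real. Let $\phi_1$ and $\phi_2$ be the solutions that decay exponentially along these rays. Put $M\phi_1=i\phi_1$ and $M\phi_2=-i\phi_2$.

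In both cases $\operatorname{tr}M$ does not depend on $\lambda$. The matrix $\overline{M(\bar\lambda)}$ is the analogous object for the pole $\bar a$. We set
$$
T(\lambda):=\operatorname{tr}\big(M(\lambda)\overline{M(\bar\lambda)}\big).
$$

Write $\kappa=|\lambda|^{1/2}$. For $\kappa\geqslant1$ we measure Cauchy data in the norm $|\psi|+|\psi'|/\kappa$. Let $a_\delta$ be the point of the segment at distance $\delta$ from $a$.

**Lemma 2.5.** *The matrix $M(\lambda)$ is entire. For small $\delta>0$, its action on Cauchy data at $a_\delta$ has norm at most $C_\delta e^{C\delta\kappa}$, where $C$ does not depend on $\delta$. In particular, $M$ and $T$ are $O(e^{C'\kappa})$.*

*Proof.* By Gronwall's inequality, Cauchy data grow by a factor at most $e^{O(\ell\kappa)}$ along a path of length $\ell$ on which $V=O(\kappa^2)$. Applying this to the circle $|x-a|=\delta$ settles the case $m\leqslant2$.

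For $m\geqslant3$, use the Liouville–Green approximation [17, Chapter 6], treating $\lambda$ as the perturbation. It gives solutions
$$
\phi_{1,2}\sim V^{-1/4}\exp\Big(\mp\int\sqrt V\,dx\Big)
$$
that are entire in $\lambda$ and have Wronskian $\pm2$.

On the part of each ray within distance $\rho$ of $a$, the error-control function has variation $O(1+\kappa^2\rho^{1+m/2})$. Take $\rho=\kappa^{-2/m}$. At this distance the Cauchy data of $\phi_{1,2}$ are at most $\exp(O(\kappa^{1-2/m}))$.

From there to the circle $|x-a|=\delta$, and along the circle to $a_\delta$, we have $V=O(\kappa^2)$. Gronwall's inequality then bounds the data of $\phi_{1,2}$ at $a_\delta$, and the constant Wronskian gives the bound for $M$. ∎

**Lemma 2.6.** *If $T$ is constant, then $M(\lambda)\equiv\pm I$.*

*Proof.* Put $A=M-\frac12(\operatorname{tr}M)I$. For real $\lambda$, both $\det A$ and $\operatorname{tr}(A\bar A)$ are constant. Fix $\delta$ with $C\delta<\operatorname{Im}a_\delta$, and let $\lambda=\kappa^2\to+\infty$. On $[x_0,a_\delta]$ there is a solution with
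$$
u=e^{i\kappa(x-x_0)}(1+O(1/\kappa)),\qquad u'=i\kappa e^{i\kappa(x-x_0)}(1+O(1/\kappa)).
$$
Let $v$ be its Cauchy data at $x_0$. Evaluating the Wronskian at $a_\delta$ and using Lemma 2.5, we find
$$
\det(v,Av)=\operatorname{Wr}[u,Mu]=O\big(\kappa e^{-\kappa\operatorname{Im}a_\delta}\big)\to0. \tag{2.6}
$$

Write $Av=b_0v+b_-\bar v$ and $A\bar v=b_+v-b_0\bar v$. Then $b_-\to0$ by (2.6), and
$$
-\det A=b_0^2+b_+b_-,\qquad \operatorname{tr}(A\bar A)=|b_+|^2+|b_-|^2-2|b_0|^2 .
$$
These identities show that $(|b_+|-|b_-|)^2$ is bounded. Hence $b_+$ and $b_0$ are bounded. In the standard basis this gives, on the positive axis,
$$
A_{12}=O(1/\kappa),\qquad A_{11}=O(1),\qquad A_{21}=O(\kappa). \tag{2.7}
$$

Now consider the ray on which $\sqrt\lambda\,(a-x_0)$ is real. It differs from the positive axis. On this ray the transfer matrix along $[x_0,a_\delta]$ and its inverse are bounded, so $A=O(\kappa e^{C\delta\kappa})$ for every small $\delta$.

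The two rays cut the plane into sectors of opening less than $2\pi$. By the Phragmén–Lindelöf principle, the entries of $A$ have at most minimal type of order $1/2$. An entire function with this growth that is bounded on a ray is constant [13].

Apply this fact to $A_{12}$, $A_{11}$ and $(A_{21}(\lambda)-A_{21}(0))/\lambda$. By (2.7), $A$ is constant and $A_{12}=0$. Relation (2.6) now reads $A_{21}v_1^2-2A_{11}v_1v_2\to0$, where $v_1\to1$ and $v_2\sim i\kappa$. Hence $A=0$. ∎

Let $\lambda_0<\lambda_1<\cdots$ be the eigenvalues of $\mathcal L$, and let $\psi_k$ be the real normalized eigenfunctions. The function $\psi_k$ has $k$ real zeros, and $\lambda_k=2k+O(1)$ because $V-x^2$ is bounded.

**Lemma 2.7.** *If all $\psi_k$ lie in the field generated over $\mathbb C(x)$ by finitely many of them, then $T$ is constant.*

*Proof.* We first show that $T$ takes finitely many values on the eigenvalues. We use standard Picard–Vessiot theory [21]. By assumption, all $\psi_k$ lie in one Picard–Vessiot extension $\mathbb K$ of $\mathbb C(x)$. Let $G$ be its Galois group.

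Let $G_k\subset\mathrm{SL}_2(\mathbb C)$ be the Galois group of (2.5) at $\lambda=\lambda_k$. It is infinite, since $\psi_k$ is not algebraic. Three cases remain [10].

*Case 1: $G_k=\mathrm{SL}_2(\mathbb C)$.* The conjugates of $\psi_k$ span the solution space, so all solutions lie in $\mathbb K$. We obtain a surjection $G\to\mathrm{SL}_2(\mathbb C)$.

Up to conjugacy there are finitely many such surjections. Indeed, the Lie algebra of $G$ has finitely many simple quotients, and two surjections that agree on the identity component $G^0$ differ by a character of $G/G^0$.

Conjugate surjections correspond to equations related by a map $\psi\mapsto R_1\psi+R_2\psi'$ with rational $R_1,R_2$. Such a map commutes with analytic continuation and preserves exponential decay along rays. It therefore intertwines the matrices $M$, and also the matrices $\overline M$. So this case contributes finitely many values of $T$.

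*Case 2: some solution $\psi$ has a rational logarithmic derivative.* If $m\leqslant2$, then $\psi$ is an eigenvector of $M$ with eigenvalue $e^{2\pi i\rho}$, where $\rho$ is a root of the indicial equation at $a$. These roots do not depend on $\lambda$.

If $m\geqslant3$, then $\psi'/\psi\sim\pm\sqrt V$ at $a$, so $\psi$ is proportional to $\phi_1$ or $\phi_2$. The same statements hold at $\bar a$. Thus $\psi$ is an eigenvector of $M\overline M$ with eigenvalue in a fixed finite set. Since $\det(M\overline M)=1$, this case also contributes finitely many values.

*Case 3: two independent solutions have a product $R$ with $R^2\in\mathbb C(x)$.* The product satisfies
$$
R'''=4(V-\lambda)R'+2V'R.
$$
Comparing leading terms shows that $R\sim\text{const}/x$ at infinity. It also shows that the order of $R$ at each pole of $V$ belongs to a finite set independent of $\lambda$. Hence the degree of $R^2$ is bounded independently of $k$.

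Every solution not proportional to $\psi_k$ grows exponentially as $x\to+\infty$. One of the two factors of $R$ is therefore a multiple of $\psi_k$, and $R^2$ has at least $k$ zeros. This case occurs for finitely many $k$ only.

Consequently, some nonzero polynomial in $T$ vanishes at every $\lambda_k$. It is an entire function of order at most $1/2$, while $\lambda_k=2k+O(1)$. By Jensen's formula it vanishes identically, so $T$ is constant. ∎

*Proof of Theorem 1.2.* The first assertion follows from (1.1) by a change of variables. For the second, suppose that $p(\cdot,x,y)$ is differentially algebraic on a set of positive measure.

The potential is the sum of a polynomial and a bounded analytic function. By Theorem 1.1 the polynomial has degree two. After an affine change of $x$ and a rescaling of $t$, we may assume that $V=x^2+c+O(1/x)$.

Choose $y_0\in\mathbb R$ at which no $\psi_k$ vanishes. Then
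$$
p(t,x,y_0)\sim\hat f:=\sum_k\psi_k(y_0)\psi_k(x)e^{-\lambda_kt}.
$$
Regard $\hat f$ as a series over the field $F=\mathbb C(x,\psi_0,\psi_1,\dots)$. By Lemma 2.1, for some $r$ the monomials of degree at most $r$ in $\hat f,\dots,\hat f^{(r)}$ become linearly dependent at every real $x$. All maximal minors of their matrix of coefficients therefore vanish identically, so the monomials are linearly dependent over $F$.

By Lemma 2.2(iii), the hypothesis of Lemma 2.7 holds. Lemmas 2.6 and 2.7 give $M\equiv\pm I$ for every pole in the upper half-plane. The poles in the lower half-plane are covered by symmetry.

If $m\geqslant3$, then $\operatorname{tr}M=0$, so all poles have order at most two. If $M\equiv-I$, the exponents at $a$ are $\frac12\pm j$ with $j\in\mathbb Z_{\geqslant0}$. The coefficient of the logarithmic term in the Frobenius solution is then a nonzero polynomial in $\lambda$ of degree $j$, which contradicts $M\equiv-I$. Hence all solutions of (2.5) are meromorphic in $\mathbb C$ for every $\lambda$.

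Oblomkov's theorem [16] states that a rational potential $x^2+c+O(1/x)$ with this property equals $U_{\mathbf k}$ plus a constant, for some $\mathbf k$. Since $V$ has no real poles, $\mathbf k$ is a Krein–Adler sequence [2]. ∎

*Proof of Theorem 1.3.* In setting (b), the trajectories are the geodesics from $y$ to $x$, and a geodesic of length $\ell$ has energy $\ell^2/4$. Take a regular pair to which Proposition 2.3 applies and for which distinct geodesics have distinct lengths. Almost every pair has these properties.

If $p(\cdot,x,y)\in\mathcal A_r$, then (2.1) shows that the limit $f$ also belongs to $\mathcal A_r$. Statements (i) and (ii) follow from Lemma 2.2.

Now suppose that (ii) holds for one regular pair. Every homotopy class of paths from $y$ to $x$ contains a geodesic whose length is at most linear in the word length of the class. Thus $\pi_1(\mathcal M)$ has polynomial growth, and by Gromov's theorem [9] it has a nilpotent subgroup of finite index.

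If $\mathcal M$ is simply connected, another theorem of Gromov [8] provides a constant $C$ such that the number of geodesics from $y$ to $x$ of length at most $Cj$ is at least $\sum_{i\leqslant j}b_i(\Omega\mathcal M;\mathbb Q)$. Here $\Omega\mathcal M$ is the loop space. These sums grow exponentially unless $\sum_j\dim\pi_j(\mathcal M)\otimes\mathbb Q<\infty$; see [19, Chapter 5]. This completes the proof. ∎
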